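\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{Z}_{\ge 0}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tup}[1]{\mathbf{#1}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\phase}[1]{\medskip\noindent\textbf{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\title{The Coefficient Threshold for Path-Like Integer Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An integer program $A\tup x=\tup b$, $\tup l\le\tup x\le\tup u$ is path-like if no variable occurs outside two consecutive constraints. Bria\'nski, Lassota, Pek\'arkov\'a, Pilipczuk, and Reuter showed that feasibility of such programs is \NP-hard for coefficients bounded by $8$. They asked what happens for smaller coefficients, and whether the hardness persists without upper bounds on the variables. We answer both questions. Feasibility is decidable in polynomial time for coefficients bounded by $2$, and is strongly \NP-complete for coefficients bounded by $3$. More generally, we classify all finite sets of allowed coefficients: the problem is polynomial-time solvable if all ratios of non-zero coefficients are, up to sign, powers of one integer, and \NP-complete otherwise. Without upper bounds, feasibility is decidable in time polynomial in the input size and the largest coefficient.
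\end{abstract}

\section{Introduction}

This paper is about the feasibility problem for integer programs (IPs)
\begin{equation}\label{eq:ip}
\bigl\{\tup x\in\Z^n \bigm| A\tup x=\tup b,\ \tup l\le\tup x\le\tup u\bigr\},\tag{IP}
\end{equation}
where $A\in\Z^{m\times n}$, $\tup b\in\Z^m$, and the entries of $\tup l,\tup u$ are integers or infinite. We write $\Delta$ for the largest absolute value of an entry of $A$, and $|I|$ for the binary encoding length of the instance.

Much is known about how the complexity of \eqref{eq:ip} depends on the \emph{constraint graph}, in which two rows are adjacent if they share a variable. The problem is fixed-parameter tractable in $\Delta$ and the treedepth of this graph~\cite{KLO18,EHKKLO19}. Bounded treewidth does not suffice, even for $\Delta=2$~\cite{GO18,KLO18}. A class of graphs has unbounded treedepth exactly if it contains arbitrarily long paths as subgraphs, so paths are the first case not covered by these algorithms. A matrix is \emph{path-like} if the non-zero entries of each column lie in at most two consecutive rows. Path-like IPs with $\Delta=1$ are generalized matching problems and can be solved in polynomial time~\cite{Sch03}.

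Bria\'nski, Lassota, Pek\'arkov\'a, Pilipczuk, and Reuter~\cite{BLPPR25} proved that feasibility of path-like IPs is \NP-hard for $\Delta=8$. To our knowledge this is the best bound so far. They posed two questions: what is the complexity for $\Delta<8$, and does the problem stay hard in the form $A\tup x=\tup b$, $\tup x\ge\tup 0$? Our first result settles the former.

\begin{theorem}\label{thm:threshold}
Feasibility of path-like IPs is decidable in polynomial time for $\Delta\le2$. For $\Delta=3$ it is \NP-complete, even if $\tup b=\tup 0$, every row has at most three non-zero entries, and all finite entries of $\tup l$ and $\tup u$ lie in $\{-2,\dots,2\}$.
\end{theorem}

The reason for the threshold is arithmetic. Call a finite set $K$ of non-zero integers \emph{geometric} if there is an integer $\theta\ge2$ such that $|a/c|\in\{\theta^e\mid e\in\Z\}$ for all $a,c\in K$. For example, $\{\pm1,\pm2,\pm4,\pm8\}$ and $\{\pm1,\pm3\}$ are geometric, while $\{2,3\}$ is not.

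\begin{theorem}\label{thm:dichotomy}
Fix a finite set $K$ of non-zero integers, and consider path-like IPs in which all non-zero entries of $A$ belong to $K$. If $K$ is geometric, feasibility is decidable in polynomial time. Otherwise, it is strongly \NP-complete.
\end{theorem}

The second question has a negative answer for every fixed $\Delta$, unless $\mathsf P=\NP$.

\begin{theorem}\label{thm:unbounded}
For path-like $A$, the existence of $\tup x\in\N^n$ with $A\tup x=\tup b$ can be decided in time polynomial in $\Delta$ and $|I|$.
\end{theorem}

The dependence on $\Delta$ cannot be removed, since a single row encodes \textsc{Unbounded Subset Sum}. Moreover, already for $\Delta=3$, the problem in Theorem~\ref{thm:unbounded} becomes \NP-hard if we add a linear objective or close the path to a cycle (Corollary~\ref{cor:opt}).

We add two comments on Theorem~\ref{thm:threshold}. First, it is remarked in~\cite{BLPPR25} that path-like IPs can be solved in time polynomial in $\Delta+\|\tup b\|_\infty$ and $|I|$. By Theorem~\ref{thm:threshold}, this needs a further assumption, such as small variable domains, unless $\mathsf P=\NP$. Second, our hard instances can be written as inequalities $\alpha\le2x-3y\le\beta$ with $|\alpha|,|\beta|\le 2$, where $x$ and $y$ are neighbours on a path. Hardness for two variables per inequality goes back to Lagarias~\cite{Lag85}, whose instances have large coefficients. McFarland~\cite{McF26} notes that the reduction of~\cite{BLPPR25} needs more than two variables per row and asks for further hardness results with two.

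From~\cite{BLPPR25} we take the plan of storing a whole truth assignment in one integer, which is checked and restored once per clause. We store it in the rational base number system of Akiyama, Frougny, and Sakarovitch~\cite{AFS08}, and evaluate clauses with the carries of that system. Our algorithms have two precursors. Lemma~\ref{lem:band} starts from an elementary planar form of the fact, due to Cslovjecsek et al.~\cite{CKLPP25}, that integer cones are polyhedral on residue classes. Lemma~\ref{lem:eliminate} exploits moduli that divide one another, as do the algorithms for mixing sets with divisible capacities~\cite{ZdF08} and for fuzzy simultaneous congruences~\cite{DJK20}.

We use the standard fact that a feasible IP has a solution whose encoding length is bounded by a fixed polynomial in $|I|$~\cite{Pap81}. In particular, feasibility is in \NP. Section~\ref{sec:hardness} contains the lower bounds and Section~\ref{sec:algorithms} the algorithms.

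\section{Hardness}\label{sec:hardness}

We first describe the idea for base $3/2$. Reading one digit of an integer $y$ means writing $2y=3y'+d$ with $d\in\{0,1,2\}$ and continuing with $y'$. If $y$ is increased by one, then $y'$ increases by one for \emph{two} of the three values of $d$. In an integer base, only one digit passes on a carry. In base $3/2$, a carry can therefore travel across digits that hold unknown truth values. It serves as one bit of memory and needs no variable of its own. Table~\ref{tab:carry} lists the operations on this bit. After a clause has been evaluated, we restore the original integer by writing the same constraints again in reverse order.

\begin{table}[ht]
\centering
\begin{tabular}{lllll}
\toprule
Operation & Offset $c$ & $qf+v+c$ for $f=0$ & $qf+v+c$ for $f=1$ & $\lfloor(qf+v+c)/p\rfloor$\\
\midrule
Copy & $p-2$ & $p-2+v$ & $p+q-2+v$ & $f$\\
Or & $p-1$ & $p-1+v$ & $p+q-1+v$ & $f\vee v$\\
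And & $p-q-1$ & $p-q-1+v$ & $p-1+v$ & $f\wedge v$\\
\bottomrule
\end{tabular}
\caption{The effect of an offset $c$ on a carry $f\in\{0,1\}$ at a digit $v\in\{0,1\}$, for integers $p>q\ge2$. All values in the third and fourth columns lie in $[0,2p-1]$.}
\label{tab:carry}
\end{table}

Fix coprime integers $p>q\ge2$. A \emph{$(p,q)$-chain} is a system over a sequence of integer variables, with one constraint for every two consecutive variables $x,x'$. This constraint is $qx-px'\in J$ or $qx'-px\in J$, for some interval $J\subseteq[1-p,p-1]$.

\begin{theorem}\label{thm:chain}
For all coprime $p>q\ge2$, feasibility of $(p,q)$-chains is \NP-hard.
\end{theorem}

\begin{proof}
We reduce from \textsc{3-SAT}. Introduce one Boolean variable for each literal, and call these variables $v_1,\dots,v_h$. Each clause becomes a \emph{positive clause} $\bigvee_{j\in C}v_j$. Each pair of complementary literals gives a \emph{conflict} $\neg(v_i\wedge v_j)$ with $i<j$. The formula is satisfiable if and only if the positive clauses and conflicts can be satisfied together. Put $N=p(h+1)$, so that $q^N\ge p^{h+1}$.

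\phase{Encoding assignments.}
For $w\in\Z$, put $w_0=w$ and define integers $w_j$ and \emph{digits} $d_j\in\{0,\dots,p-1\}$ by
\[
qw_{j-1}=pw_j+d_j\qquad(j\ge1).
\]
If $w$ and $w'$ have the same first $k$ digits, then $q^k(w-w')=p^k(w_k-w'_k)$, and so $w\equiv w'\pmod{p^k}$. The integers $0,\dots,p^k-1$ thus have pairwise different prefixes of $k$ digits, and every string of $k$ digits occurs among them. We say that $w$ \emph{encodes} $(v_1,\dots,v_h)\in\{0,1\}^h$ if its digits begin with
\[
\underbrace{0\,\cdots\,0}_{N}\ v_1\,\cdots\,v_h\ 0 .
\]
Every assignment is encoded by some non-negative integer.

\phase{Tests.}
A \emph{test} $(c_1,\dots,c_k;J)$ consists of offsets $c_j\in\{0,\dots,p-1\}$, where $0\le k\le h$, and a non-empty integer interval $J\subseteq[0,p-1]$. An integer $w$ \emph{passes} the test if its first $N$ digits are zero and the sequence
\[
y_0=w_N,\qquad y_j=\lfloor(qy_{j-1}+c_j)/p\rfloor\quad(1\le j\le k)
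\]
satisfies $(qy_k\bmod p)\in J$.

\begin{claim}\label{claim:tests}
There is a list of tests, one for each clause and conflict and $h+1$ further ones, such that $w$ passes all of them if and only if it encodes a satisfying assignment.
\end{claim}

\begin{proof}
If all offsets are zero, then $y_j=w_{N+j}$, and the test asks whether $d_{N+k+1}\in J$. Take these tests with $J=\{0,1\}$ for $k=0,\dots,h-1$, and with $J=\{0\}$ for $k=h$. Together they say that $w$ encodes an assignment.

Now let $w$ encode $(v_1,\dots,v_h)$, and consider a test with $k=h$. The \emph{carry} $f_j=y_j-w_{N+j}$ satisfies $f_0=0$. Since $qw_{N+j-1}=pw_{N+j}+v_j$, we have
\[
f_j=\lfloor(qf_{j-1}+v_j+c_j)/p\rfloor .
\]
With offsets from Table~\ref{tab:carry}, all carries stay in $\{0,1\}$. As $d_{N+h+1}=0$, we get $(qy_h\bmod p)=qf_h$.

For a positive clause $C$, use Or at the positions in $C$, Copy elsewhere, and $J=\{q\}$. For a conflict between $v_i$ and $v_j$, use Or at $i$, And at $j$, Copy elsewhere, and $J=\{0\}$. In the first case $f_h=\bigvee_{j\in C}v_j$, and in the second case $f_h=v_i\wedge v_j$.
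\end{proof}

\phase{Running a test and restoring its input.}
Given a test, put $L=N+k+1$ and define
\[
J_j=\{0\}\quad(1\le j\le N),\qquad J_{N+j}=[-c_j,\,p-1-c_j]\quad(1\le j\le k),\qquad J_L=J .
\]
The \emph{gadget} of the test is the chain on the variables $x_0,\dots,x_{L-1},x_L=x'_L,x'_{L-1},\dots,x'_0$ with constraints
\[
qx_{j-1}-px_j\in J_j\qquad\text{and}\qquad qx'_{j-1}-px'_j\in J_j\qquad(1\le j\le L).
\]
For later use we also define the \emph{relaxed gadget}. It keeps the equations for $j\le N$, but for $j>N$ it only requires
\[
qx_{j-1}-px_j\ge\min J_j\qquad\text{and}\qquad qx'_{j-1}-px'_j\le\max J_j .
\]

\begin{claim}\label{claim:gadget}
The following statements hold.
\begin{enumerate}
\item If $w$ passes the test, the gadget has a solution with $x_0=x'_0=w$. If $w\ge0$, this solution is non-negative.
\item Every solution of the relaxed gadget has $x'_0\le x_0$. If $x'_0=x_0$, then $x_0$ passes the test.
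\item Every solution of the gadget has $x'_0=x_0$, and $x_0$ passes the test.
\end{enumerate}
\end{claim}

\begin{proof}
For the first statement, give both halves the values $w_0,\dots,w_N,y_1,\dots,y_k,\lfloor qy_k/p\rfloor$.

For the second, let $\delta_j=x'_j-x_j$. We have $\delta_L=0$ and $q\delta_{j-1}\le p\delta_j+p-1$ for $j>N$. Induction gives $\delta_{L-i}\le p^i-1$ for $i\le k+1$, so $\delta_N<p^{h+1}\le q^N$. The equations give $q^N\delta_0=p^N\delta_N$, so $q^N$ divides $\delta_N$. Hence $\delta_N\le0$ and $\delta_0\le0$.

Suppose that $x_0=x'_0=w$. The equations say that the first $N$ digits of $w$ vanish and that $x_N=x'_N=y_0$. If $x_{N+j-1}\le y_{j-1}\le x'_{N+j-1}$ for some $1\le j\le k$, then
\[
px_{N+j}\le qy_{j-1}+c_j\le px'_{N+j}+p-1,
\]
and so $x_{N+j}\le y_j\le x'_{N+j}$. By induction, $x_{L-1}\le y_k\le x'_{L-1}$. Therefore
\[
\min J\le qx_{L-1}-px_L\le qy_k-px_L\le qx'_{L-1}-px_L\le\max J,
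\]
and $w$ passes the test.

The third statement follows by applying the second one twice, with the two halves exchanged.
\end{proof}

Concatenate the gadgets of all tests from Claim~\ref{claim:tests}, identifying the last variable of each gadget with the first variable of the next. By Claim~\ref{claim:gadget}, the resulting chain is feasible if and only if some integer passes all tests. This happens if and only if the formula is satisfiable. Each gadget has $O(h)$ variables, so the reduction takes polynomial time.
\end{proof}

\begin{proof}[Proof of the hardness in Theorem~\ref{thm:threshold}]
Take $(p,q)=(3,2)$. Write each constraint $2x-3y\in J$ as $2x-3y-r=0$, with a new variable $r$ whose bounds are the endpoints of $J\subseteq[-2,2]$. The resulting matrix is path-like.
\end{proof}

\begin{proof}[Proof of the hardness in Theorem~\ref{thm:dichotomy}]
Suppose that $K$ is not geometric. Let $K^+=\{|a|\mid a\in K\}$ and $k=\min K^+$. We first find coprime $p>q\ge2$ such that the relation $qy=py'$ can be expressed by a path of equations $az=cz'$ with $a,c\in K^+$, leading from $y$ to $y'$ through auxiliary integer variables.

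If there are $a>c$ in $K^+$ with $c\nmid a$, let $p/q$ be $a/c$ in lowest terms and use the equation $cy=ay'$. Otherwise, all numbers $a/k$ with $a\in K^+$ are integers. Let $\Gamma$ be the multiplicative group they generate. It is non-trivial, because $K$ is not geometric. Suppose that all elements of $\Gamma$ above $1$ were integers, and let $\theta$ be the least of them. Dividing any element by a suitable power of $\theta$ gives an element in $[1,\theta)$, which must be $1$. So $K$ would be geometric. Hence $\Gamma$ contains a fraction $p/q$ with coprime $p>q\ge2$. Write $p/q=p'/q'$, where $p'$ and $q'$ are products of numbers $a/k$. Equations $az=kz'$ multiply by these integers. Use them to compute $q'y$ from $y$ and $p'y'$ from $y'$, and identify the two results.

Now take a $(p,q)$-chain. The integer solutions of $qy=py'$ are exactly the pairs $(px,qx)$ with $x\in\Z$. We can thus replace each variable $x$ by two copies standing for $px$ and $qx$, joined by the path above. If both constraints containing $x$ use the same multiple, we take three copies, with the other multiple in the middle. Each constraint of the chain now reads $z-z'\in J$, and we write it as $kz-kz'-kr=0$ with $r\in J$.

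This is a path-like IP with $\tup b=\tup 0$ and finite bounds of absolute value below $p$. Its non-zero entries have absolute values in $K^+$. The bipartite incidence graph of its rows and columns is a tree. Negating rows and variables while moving away from a root, we can give each entry any desired sign, and so place all non-zero entries in $K$.
\end{proof}

The relaxed gadgets need no upper bounds. This gives the limits of Theorem~\ref{thm:unbounded} announced above.

\begin{corollary}\label{cor:opt}
For $\Delta=3$, it is strongly \NP-hard to minimize a linear function over $\{\tup x\in\N^n\mid A\tup x=\tup b\}$ for path-like $A$. If the constraint graph is a cycle, it is strongly \NP-hard to decide whether this set is non-empty.
\end{corollary}

\begin{proof}
Concatenate the relaxed gadgets for $(p,q)=(3,2)$. Require all variables to be non-negative, and turn the inequalities into equations with non-negative slack variables. By Claim~\ref{claim:gadget}, the values at the ends of the gadgets do not increase along the path. Moreover, there is a solution in which they are all equal if and only if the formula is satisfiable. For the first statement, minimize the first variable minus the last one, and ask whether the optimum is $0$. For the second, identify these two variables.
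\end{proof}

The running time lower bound of~\cite{BLPPR25} also carries over to the smaller coefficients.

\begin{corollary}\label{cor:eth}
Under the Exponential Time Hypothesis, feasibility of path-like IPs with $\Delta=3$ cannot be decided in time $2^{o(\sqrt n)}\cdot|I|^{O(1)}$.
\end{corollary}

\begin{proof}
By the Sparsification Lemma~\cite{IPZ01}, the hypothesis excludes time $2^{o(s)}$ for \textsc{3-SAT} formulas with $s$ variables and clauses in total. For such a formula, our IP has $O(s)$ gadgets with $O(s)$ variables each.
\end{proof}

\section{Algorithms}\label{sec:algorithms}

We view a path-like IP as a sequence of binary relations on $\Z$, and split each relation into two parts. The first part forgets almost everything about its input: its image is determined by a few minima and maxima. The second part runs along a single direction and may preserve a lot of information. It is then enough to understand compositions of the second parts. Without upper bounds, these are partial affine maps. With upper bounds and a geometric set of coefficients, they can be rescaled to difference constraints whose moduli divide one another.

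\phase{From programs to walks.}
We assume $\tup l\le\tup u$ and discard zero columns. Assign every column to the first row in which it is non-zero. A column $j$ assigned to row $i$ has an entry $a_j\ne0$ in row $i$ and an entry $c_j$ in row $i+1$, where $c_j=0$ if $i=m$. Let
\[
R_i=\Bigl\{\Bigl(b_i-\sum_j a_jx_j,\ \sum_j c_jx_j\Bigr)\Bigm| x_j\in\Z,\ l_j\le x_j\le u_j\Bigr\},
\]
where $j$ ranges over the columns assigned to row $i$. A \emph{walk} is a sequence $s_0,\dots,s_m$ with $s_0=s_m=0$ and $(s_{i-1},s_i)\in R_i$ for all $i$. Reading $s_i$ as the contribution to row $i+1$ of the columns assigned to row $i$, we see that the IP is feasible if and only if there is a walk.

We may assume that all lower bounds are finite, by the bound on solution size, and then shift them to $0$. After merging equal columns, each $R_i$ has the form
\begin{equation}\label{eq:link}
R=\{\tup o+G\tup x\mid\tup x\in\Z^k,\ \tup 0\le\tup x\le\tup u\},
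\end{equation}
where $\tup o\in\Z^2$ and $G$ has $k\le(2\Delta+1)^2$ columns $(-a_j,c_j)$. We call these columns \emph{generators}. The \emph{slope} of such a generator is $-c_j/a_j$. For a relation $R$ and $S\subseteq\Z$, we write $R(S)=\{t\mid (s,t)\in R\text{ for some }s\in S\}$.

\phase{Flat trapezoids.}
A \emph{progression} is the intersection of a residue class with a bounded interval. It is stored by its modulus, residue, and endpoints. A \emph{trapezoid} is a relation
\[
W=\{(s,t)\in Q\times\Lambda\mid f(s)\le t\le g(s)\},
\]
where $Q$ is a progression, $\Lambda$ is a residue class, and $f,g$ are rational affine functions with $f\le g$ on $Q$. It is \emph{flat} if the real intervals $[f(s),g(s)]$, for $s\in Q$, have a common point. This holds in particular if $|Q|=1$.

Let $W$ be flat, let $S$ meet $Q$, and let $s^-$ and $s^+$ be the least and greatest elements of $S\cap Q$. The union of the intervals $[f(s),g(s)]$ over $s\in S\cap Q$ is an interval, and $f,g$ are monotone. Hence
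\begin{equation}\label{eq:flat}
W(S)=\Lambda\cap\bigl[\min\{f(s^-),f(s^+)\},\ \max\{g(s^-),g(s^+)\}\bigr].
\end{equation}

A trapezoid is a \emph{wedge} if the slopes of $f$ and $g$ are different or both zero, and each of them is a quotient of integers of absolute value at most $\Delta$.

\begin{lemma}\label{lem:wedge}
A wedge can be split into $O(\Delta^3\log(2+\max Q-\min Q))$ flat trapezoids, in time polynomial in $\Delta$ and its encoding length.
\end{lemma}

\begin{proof}
If both slopes are zero, the wedge is flat. Otherwise, after reflecting $s$ if necessary, $g-f$ has slope at least $\Delta^{-2}$. At $s=\min Q+e$ with $e\ge0$, we then have $g(s)-f(s)\ge e/\Delta^2$. On the block $[s,s+e/(2\Delta^3)]$, the functions $f$ and $g$ change by at most $e/(2\Delta^2)$. So the midpoint of $[f(s),g(s)]$ belongs to $[f(s'),g(s')]$ for all $s'$ in the block, and the part of the wedge over the block is flat. Start with $e=0$, and begin each further block at the first uncovered integer. From the second block on, $e\ge1$, and $e$ grows by a factor of at least $1+1/(2\Delta^3)$ per block.
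\end{proof}

Suppose that $R_i=W_i\cup T_i$ for every $i$, where $W_i$ is given as a list of flat trapezoids. A \emph{query} consists of indices $h<i$ and progressions $Q,Q'$. It asks whether $T_i(\cdots T_{h+1}(Q)\cdots)$ meets $Q'$.

\begin{lemma}\label{lem:compose}
The existence of a walk can be decided in time polynomial in $m$ and the total size of the lists, using polynomially many queries. Each progression in a query is $\{0\}$ or has a modulus that occurs in the lists.
\end{lemma}

\begin{proof}
Let $S_0=E_0=\{0\}$, $S_i=R_i(S_{i-1})$, and $E_i=W_i(S_{i-1})$. From $S_i=E_i\cup T_i(S_{i-1})$ we obtain
\[
S_i=E_i\cup\bigcup_{h<i}T_i(\cdots T_{h+1}(E_h)\cdots).
\]
Suppose that $E_0,\dots,E_i$ are known as lists of progressions. Using queries, and the Euclidean algorithm for the term $E_i$, we can decide whether $S_i$ meets a given progression $Q$. If it does, binary search finds the least and greatest elements of $S_i\cap Q$. By \eqref{eq:flat}, this yields $E_{i+1}$ as a list with at most one progression per trapezoid of $W_{i+1}$. The encoding length of that progression is polynomial in the encoding length of the trapezoid alone, so the numbers do not grow from step to step. Finally, we test whether $0\in S_m$.
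\end{proof}

\phase{Programs without upper bounds.}
Here the relations are translates of integer cones, and the $T_i$ will lie on lines.

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
By the bound on solution size, we can compute a number $B$ of polynomial encoding length such that, if there is a walk, there is one inside $[-B,B]$. We replace each relation \eqref{eq:link} by its intersection with $[-B,B]^2$. Let $M=G\N^k$. There are two cases.

Suppose first that $G$ has rank $2$, and put $H=2\Delta^2$. For a point of $M$, take its lexicographically least representation $G\tup x$ with $\tup x\in\N^k$. The generators with $x_j\ge H$ are linearly independent. Indeed, by Cramer's rule they would otherwise have a non-zero integer dependency with coefficients of absolute value at most $H$. Adding or subtracting it would give a smaller representation. Consequently,
\[
M=\bigcup_{\tup v\in F}\ \bigcup_{\tup g,\tup g'}\ (\tup v+\N\tup g+\N\tup g'),\qquad F=\{G\tup x\mid\tup x\in\{0,\dots,H-1\}^k\},
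\]
where $\tup g,\tup g'$ range over the linearly independent pairs of generators. The set $F$ lies in a box of side $O(\Delta^5)$ and is computed by dynamic programming.

Put $D=|\det(\tup g,\tup g')|\le H$. The set $\tup o+\tup v+\N\tup g+\N\tup g'$ is the intersection of a translated real cone with a union of at most $D^2$ cosets of $D\Z^2$. Inside $[-B,B]^2$, the cone is described by $|s|\le B$ and by four affine lower or upper bounds on $t$. Two of them are the constants $\pm B$, and the other two have the slopes of $\tup g$ and $\tup g'$. Thus two of these bounds have the same slope only if that slope is zero. For each pair of a lower bound $f$ and an upper bound $g$, consider the values $s$ at which $f$ is the greatest lower bound, $g$ is the least upper bound, and $f\le g$. These values form an interval, and over it each coset contributes a wedge. By Lemma~\ref{lem:wedge}, the whole relation is a union of polynomially many flat trapezoids. We put $T=\emptyset$.

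Now suppose that $G$ has rank at most $1$. If there are no generators, the relation has at most one point, and we put $T=\emptyset$. Otherwise, write the generators as $\gamma_j\tup g$, where $\tup g\in\Z^2$, the integers $\gamma_j$ have greatest common divisor $1$, and $\gamma_1>0$. If some $\gamma_j$ is negative, then $M=\Z\tup g$. If not, then $M\subseteq\N\tup g$, and $M$ contains $y\tup g$ for every integer $y\ge\Delta^2$. This is because each residue modulo $\gamma_1$ is a sum of fewer than $\gamma_1$ of the numbers $\gamma_j\le\Delta$. The points with $y<\Delta^2$ are found by dynamic programming. In both situations, the relation consists of at most $\Delta^2$ single points, which are flat trapezoids, and a set
\[
T=\{\tup o+y\tup g\mid y\in\Z,\ y^-\le y\le y^+\}.
\]

It remains to answer queries. For a progression $Q$, the values $y\in[y^-,y^+]$ with $o_1+yg_1\in Q$ form a progression whose modulus divides that of $Q$. We find it by solving a linear congruence. So $T(Q)$ is a progression inside $[-B,B]$, and its modulus is at most $\Delta$ times that of $Q$. Iterating this at most $m$ times answers a query with numbers of polynomial encoding length. Lemma~\ref{lem:compose} completes the proof.
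\end{proof}

\phase{Programs with upper bounds.}
We prove the following statement. It contains the algorithmic parts of Theorems~\ref{thm:threshold} and~\ref{thm:dichotomy}, the former with $\theta=2$.

\begin{theorem}\label{thm:algorithm}
Let $A$ be path-like and let $\theta\ge2$ be an integer. Suppose that, in every column with two non-zero entries, their ratio is $\pm\theta^e$ for some $e\in\Z$. Then feasibility of \eqref{eq:ip} can be decided in time $\phi(\Delta)\cdot|I|^{O(1)}$, for a computable function $\phi$.
\end{theorem}

For the rest of the section, constants and the $O(\cdot)$ notation may depend on $\Delta$, but the exponents of polynomials do not. By the bound on solution size, we may assume that $\tup u$ is finite. Put $D=(2\Delta^2)!$. This is a multiple of every non-zero subdeterminant of every matrix $G$ in \eqref{eq:link}.

A \emph{band} of slope $\sigma\ne0$ is a union of $O(1)$ relations
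\[
\{(s,t)\in\Lambda_r\mid s\in J,\ \alpha_r\le t-\sigma s\le\beta_r\},
\]
where each $\Lambda_r$ is a coset of $D\Z^2$ in $\Z^2$, the bounded interval $J$ does not depend on $r$, and $|\alpha_r-\alpha_{r'}|$ and $|\beta_r-\beta_{r'}|$ are $O(1)$ for all $r,r'$. The width $\beta_r-\alpha_r$ may be exponentially large.

\begin{lemma}\label{lem:band}
A relation \eqref{eq:link} with finite $\tup u$ can be written, in polynomial time, as $W\cup T$. Here $W$ is a union of flat trapezoids with all moduli equal to $D$, and $T$ is empty or is a band whose slope is the slope of a generator.
\end{lemma}

\begin{proof}
For each $\tup r\in\{0,\dots,D-1\}^k$ with $\tup r\le\tup u$, put $\tup u^{\tup r}=D\lfloor(\tup u-\tup r)/D\rfloor$ and
\[
P_{\tup r}=\tup o+G\tup r+\{G\tup y\mid\tup y\in\R^k,\ \tup 0\le\tup y\le\tup u^{\tup r}\},\qquad
\Lambda_{\tup r}=\tup o+G\tup r+D\Z^2 .
\]
We claim that $R=\bigcup_{\tup r}(P_{\tup r}\cap\Lambda_{\tup r})$. A point $\tup o+G\tup x$ of $R$ lies in the set indexed by $\tup r=\tup x\bmod D$. Conversely, let $\tup o+G\tup r+\tup v\in P_{\tup r}\cap\Lambda_{\tup r}$, and take a vertex $\tup y$ of the polytope $\{\tup y\mid G\tup y=\tup v,\ \tup 0\le\tup y\le\tup u^{\tup r}\}$. The coordinates of $\tup y$ that lie strictly between their bounds belong to linearly independent generators. All other coordinates of $\tup y$, and both coordinates of $\tup v$, are multiples of $D$. By Cramer's rule $\tup y$ is integral, and $\tup x=\tup r+\tup y$ shows that the point lies in $R$.

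Let $\sigma_1<\dots<\sigma_e$ be the distinct slopes of the generators. Grouping the generators by slope gives
\[
P_{\tup r}=\tup v_{\tup r}+\sum_{\ell=1}^e[0,w_{\tup r,\ell}]\cdot(1,\sigma_\ell)
\]
with $\tup v_{\tup r}\in\Z^2$ and $w_{\tup r,\ell}\in\N$. The lower boundary of this polygon starts at $\tup v_{\tup r}$ and traverses the $e$ segments in order of increasing slope. The upper boundary traverses them in order of decreasing slope. Call the endpoints of these segments \emph{corners}, also when a segment has length zero. The vectors $\tup r$ and $\tup u^{\tup r}-\tup u^{\tup 0}$ have entries of size $O(1)$. Hence there is a constant $C_0$ such that every corner of $P_{\tup r}$ is within distance $C_0$ of the corresponding corner of $P_{\tup 0}$.

Call an integer $s$ \emph{exceptional} if it is within distance $C_0$ of the first coordinate of a corner of $P_{\tup 0}$. There are $O(1)$ exceptional integers. Over each of them, every non-empty part of $P_{\tup r}\cap\Lambda_{\tup r}$ is a flat trapezoid.

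A non-exceptional integer outside the horizontal range of $P_{\tup 0}$ is outside that of every $P_{\tup r}$. The remaining non-exceptional integers form $O(1)$ maximal intervals. Over such an interval $J$, each $P_{\tup r}$ is bounded by one lower and one upper segment. Their slopes $\sigma^-(J)$ and $\sigma^+(J)$ do not depend on $\tup r$, and their intercepts vary by $O(1)$ with $\tup r$. Any two of the intervals are separated by a corner of $P_{\tup 0}$, at which the lower slope increases or the upper slope decreases. So $\sigma^+(J)-\sigma^-(J)$ decreases strictly from left to right, and vanishes for at most one $J$.

If there is such a $J$ and the common slope is non-zero, the part of $R$ over $J$ is a band, which we take as $T$. Over all other intervals, each $P_{\tup r}\cap\Lambda_{\tup r}$ is a wedge, and we apply Lemma~\ref{lem:wedge}.
\end{proof}

The next lemma is the only place where the hypothesis on the ratios is used.

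\begin{lemma}\label{lem:eliminate}
Let $T_2,\dots,T_L$ be bands with slopes $\sigma_k=\pm\theta^{e_k}$, where $1/\Delta\le|\sigma_k|\le\Delta$. Let $Q,Q'$ be progressions with modulus $D$. In polynomial time one can decide whether there are $s_1\in Q$, $s_2,\dots,s_{L-1}$, and $s_L\in Q'$ with $(s_{k-1},s_k)\in T_k$ for all $k$.
\end{lemma}

\begin{proof}
Choose integers $\lambda_1,\dots,\lambda_L$, each a power of $\theta$ up to sign, with $\lambda_{k-1}=\sigma_k\lambda_k$. They can be taken with $O(L)$ bits. Substitute $z_k=\lambda_ks_k$, so that
\[
z_k-z_{k-1}=\lambda_k(s_k-\sigma_ks_{k-1}).
\]
Add two variables $z_0=z_{L+1}=0$ with $\lambda_0=\lambda_{L+1}=\max_k|\lambda_k|$. For $i<j$, the number $\lambda_{ij}=\min\{|\lambda_i|,|\lambda_j|\}$ divides both $\lambda_i$ and $\lambda_j$.

\phase{Cells.}
An \emph{$(i,j)$-cell} is a system on $z_i,z_j$ consisting of two congruences
\[
z_i\equiv\lambda_i\rho\pmod{D|\lambda_i|},\qquad z_j\equiv\lambda_j\rho'\pmod{D|\lambda_j|},\qquad\rho,\rho'\in\{0,\dots,D-1\},
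\]
and of upper bounds on the six quantities $\pm z_i$, $\pm z_j$, $\pm(z_j-z_i)$. The first four are \emph{position bounds} and the last two are \emph{difference bounds}. All six quantities are multiples of $\lambda_{ij}$, so we always round the bounds down to multiples of $\lambda_{ij}$.

A family of $(i,j)$-cells has \emph{spread} $(\mu,\delta)$ if, for any two of its cells, corresponding position bounds differ by at most $\mu\lambda_{ij}$ and corresponding difference bounds differ by at most $\delta\lambda_{ij}$. Such a family has at most
\begin{equation}\label{eq:count}
D^2(\mu+1)^4(\delta+1)^2
\end{equation}
distinct members.

Fix a sufficiently large constant $C\ge2D+1$. Then $T_k$ is the union of a family of $(k-1,k)$-cells of spread $(0,C)$. Indeed, the bounds on $z_{k-1}$ come from the common interval $J$, and for $z_k$ we use common redundant bounds. The difference bounds come from $\lambda_k\alpha_r$ and $\lambda_k\beta_r$, and $|\lambda_k|\le\Delta\lambda_{k-1,k}$. The conditions $z_0=0$ and $z_1\in\lambda_1Q$ form a single $(0,1)$-cell, with redundant difference bounds. The other end is treated in the same way.

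\phase{Eliminating a variable.}
We eliminate $z_1,\dots,z_L$ in order of non-decreasing $|\lambda_k|$. For any two consecutive surviving indices $i<j$, we keep a family of $(i,j)$-cells. Its union is the set of pairs $(z_i,z_j)$ that can be extended to the indices between $i$ and $j$.

Let $k$ be the next index, and let $i<k<j$ be its surviving neighbours. Then $\lambda_k$ divides $\lambda_i$ and $\lambda_j$. Consider an $(i,k)$-cell $X$ and a $(k,j)$-cell $Y$ from our families that prescribe the same residue class for $z_k$. Their lower and upper bounds on $z_k$ have the forms
\[
z_i+\text{constant},\qquad z_j+\text{constant},\qquad\text{constant}.
\]
The two cells fix $z_i$ and $z_j$ modulo $D|\lambda_k|$. We can therefore tighten each constant by less than $D|\lambda_k|$, without losing solutions, so that every bound lies in the residue class of $z_k$. After this, a suitable $z_k$ exists if and only if each lower bound is at most each upper bound, as in Fourier--Motzkin elimination.

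Some of these comparisons contain no variable. If one of them fails, we discard the pair $X,Y$. Each of the others is of one of two kinds:
\begin{itemize}
\item a bound on $\pm(z_j-z_i)$ by the sum of a difference bound of $X$ and a difference bound of $Y$;
\item a bound on $\pm z_i$ or $\pm z_j$ by the sum of a position bound and a difference bound.
\end{itemize}
In both cases, the tightening lowers the sum by an amount between $0$ and $2D|\lambda_k|$. We add the conditions of $X$ on $z_i$ alone and those of $Y$ on $z_j$ alone. For each of the six quantities, we keep the least bound and round it down. This gives an $(i,j)$-cell. The new family consists of the cells obtained from all pairs $X,Y$, with duplicates removed.

\phase{Counting the cells.}
Apart from the tightening and rounding, the new bounds are given by the same minima of sums for all pairs $X,Y$. Moreover, $\lambda_{ik}=\lambda_{kj}=|\lambda_k|\le\lambda_{ij}$. So if the two old families have spreads $(\mu_1,\delta_1)$ and $(\mu_2,\delta_2)$, the new one has spread
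\[
\bigl(\max\{\mu_1,\mu_2\}+\max\{\delta_1,\delta_2\}+C,\ \ \delta_1+\delta_2+C\bigr).
\]
By induction on $\ell=j-i$, the family for $(i,j)$ has spread $(C\ell^2,C(2\ell-1))$. For the step, write $\ell=\ell_1+\ell_2$ with $1\le\ell_1,\ell_2\le\ell-1$, and note that
\[
(\ell-1)^2+(2\ell-3)+1\le\ell^2,\qquad(2\ell_1-1)+(2\ell_2-1)+1=2\ell-1 .
\]
By \eqref{eq:count}, every family has $O(L^{10})$ cells. Each elimination increases the largest encoding length of the bounds and moduli by $O(1)$ bits, so the procedure runs in polynomial time. In the end, we check whether some $(0,L+1)$-cell contains $(0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Split every $R_i$ by Lemma~\ref{lem:band}. The slopes of the bands are non-zero slopes of generators, so they satisfy the hypothesis of Lemma~\ref{lem:eliminate}. Now apply Lemma~\ref{lem:compose}. All progressions in its queries, including $\{0\}$, can be given modulus $D$. A query that involves an empty $T_i$ has a negative answer, and Lemma~\ref{lem:eliminate} answers all others.
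\end{proof}

\section{Summary and Open Problems}

We determined the complexity of feasibility for path-like IPs over every finite set of coefficients. When all ratios are powers of one integer, the moduli along the path divide one another, and variables can be eliminated with only polynomial growth. Any other set of coefficients gives access to a non-integer rational base, whose carries can evaluate clauses. The threshold therefore lies between $\Delta=2$ and $\Delta=3$. For fixed $\Delta$, the hardness of feasibility depends on variables that are bounded from both sides.

Two questions remain open. The first concerns optimization. It is polynomial-time solvable for $\Delta=1$, and \NP-hard for $\Delta=3$ by Corollary~\ref{cor:opt}. Our algorithm for $\Delta=2$ decides feasibility only, since \eqref{eq:flat} does not keep track of costs. Can a linear function be minimized in polynomial time in this case? The second concerns the exact running time for $\Delta=3$: can the exponent $\sqrt n$ in Corollary~\ref{cor:eth} be improved?

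\end{document}
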